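\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\begin{document}
\title{Hodge structures on the factors of a cohomology algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The cohomology algebra of a compact K\"ahler manifold carries a Hodge structure compatible with the cup-product. Any K\"ahler class polarizes it, and in the projective case this class can be chosen rational. Voisin showed in \cite{voisin04}, \cite{voisin} that the existence of such a structure is a strong condition on the algebra, going far beyond the classical requirement that the odd Betti numbers be even.

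It is natural to ask whether a manifold which violates this condition can be made to satisfy it by taking its product with another manifold. The following answers are given in \cite{voisin}, Theorems 2.1 and 2.7. Let $M=A\otimes B$ be a tensor product of cohomology algebras, endowed with a Hodge structure, and assume that $A^1=0$ or $B^1=0$.
\begin{enumerate}
\item If the Hodge structure is polarized, it is the tensor product of polarized Hodge structures on $A$ and $B$.
\item Without polarization, it is still a tensor product of Hodge structures, provided $A$ and $B$ are generated in degree $\leq2$.
\end{enumerate}
Some assumption is needed, since an elliptic curve is a product of two circles.

The purpose of this paper is to treat arbitrary factors, with or without polarization. Our main result says that parity is the only obstruction.

\begin{theo}\label{main}
Let $A$ and $B$ be (rational or real) cohomology algebras, and let a Hodge structure be given on $M=A\otimes B$. The following are equivalent.
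\begin{enumerate}
\item[(i)] The odd Betti numbers of $A$ are even.
\item[(ii)] Both $A$ and $B$ carry Hodge structures.
\item[(iii)] There are Hodge structures on $A$ and $B$ whose tensor product is carried to the given Hodge structure by an automorphism of the graded algebra $M_\R$.
\end{enumerate}
If the given Hodge structure is polarized, these conditions hold if and only if $A$ has even dimension, and the Hodge structures in (iii) can then be chosen polarized. If moreover the algebras and the polarization of $M$ are rational, they can be chosen with rational polarizations.
\end{theo}

In the polarized case we also determine exactly when no automorphism is needed. Let us say that $A$ has an {\it exterior factor} if it is the tensor product of the cohomology of an odd dimensional sphere with another algebra. This never happens when the Euler characteristic of $A$ is non zero.

\begin{theo}\label{rigid}
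Assume that $M=A\otimes B$ carries a polarized Hodge structure. Then every polarized Hodge structure on $M$ is a tensor product of polarized Hodge structures on $A$ and $B$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $A$ has no exterior factor, or $B^1=0$;
\item[(b)] $B$ has no exterior factor, or $A^1=0$.
\end{enumerate}
\end{theo}

Here the exterior factors can only be circles, so that (a) and (b) both follow from $A^1=0$, and we recover Voisin's product theorem. When $A^1$ and $B^1$ are both non zero, there is an additional difficulty: a polarization has a component in $A^1\otimes B^1$, and we must show that it remains a polarization when this component is removed. After splitting off the exterior factors, we do this by rotating one factor by its own Hodge structure, and applying a convexity property of the set of polarizations.

The existence statement extends from products to all fibrations satisfying the Leray--Hirsch condition (Theorem \ref{fibration}, Corollary \ref{bundle}):

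\begin{theo}\label{introfib}
Let $Z\rightarrow X$ be a fibre bundle of compact connected oriented manifolds, whose fibre $F$ is connected, with $H^*(Z,\Q)\rightarrow H^*(F,\Q)$ surjective. Assume that $H^*(Z,\Q)$ is endowed with a Hodge structure.
\begin{enumerate}
\item $H^*(X,\Q)$ carries a Hodge structure if and only if the odd Betti numbers of $X$ are even.
\item If $Z=\PP(E)$ with $c_1(E)=0$, and some class on $X$ satisfies the Lefschetz property, then $H^*(X,\Q)$ is a sub-Hodge structure and the $c_i(E)$ are Hodge classes.
\end{enumerate}
\end{theo}

The conclusion of 2 is obtained in \cite{voisin}, Theorem 2.8, for bases whose cohomology is generated in degree $\leq2$. Our proof covers that case too, and it applies to every compact K\"ahler base. We show by an example that this conclusion fails for general bases.

Finally, one would like to replace ``carries a polarized Hodge structure'' in the product theorem by ``is the cohomology algebra of a compact K\"ahler manifold''. In the last section we prove that this is impossible, even when $A^1=0$ (Theorem \ref{four}):

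\begin{theo}\label{introfour}
Let $X$ be a compact connected oriented $4$-manifold with $b_1(X)=0$. Then $X\times S^2\times S^1\times S^1$ has the rational cohomology algebra of a smooth projective fourfold if and only if $H^*(X,\Q)$ carries a polarized Hodge structure. This applies to the connected sum of three copies of $\C\PP^2$, which does not have the real cohomology algebra of a compact K\"ahler manifold.
\end{theo}

Our tool for detecting sub-Hodge structures is the Lie algebra of derivations, in place of the lemma of Deligne used in \cite{voisin}. Derivations of negative degree have long been used in rational homotopy theory. Their vanishing under the Lefschetz property goes back to Blanchard \cite{blanchard} and Meier \cite{meier}, and their relation with automorphisms of products appears in \cite{bk} and \cite{pp}. The convexity property mentioned above is also known; see \cite{ls}, Section 3, for the commutative case. We include proofs of both facts in the form we need. There are also unique factorization theorems for local algebras and rational homotopy types (\cite{bd}, \cite{horst}, and recently \cite{blz}, \cite{sakurai}). They concern the isomorphism classes of the factors, and are not used here.

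\section{Hodge structures and derivations}

We follow the terminology of \cite{voisin}. An {\it algebra} is a graded commutative algebra $A=\oplus_{k\geq0}A^k$ of finite rank over $\Q$ or $\R$, with $A^0$ the ground field. Its Betti numbers are the ranks of the $A^k$. We put $A^+=\oplus_{k>0}A^k$ and $Q(A)=A^+/(A^+)^2$. Homogeneous lifts of a basis of $Q(A)$ generate $A$.

A {\it cohomology algebra} of dimension $m$ is an algebra such that $\rk A^m=1$ and all the pairings $A^k\otimes A^{m-k}\rightarrow A^m$ are perfect. Equivalently, the annihilator of $A^+$ is a line, placed in degree $m$. It follows that the tensor factors of a cohomology algebra are cohomology algebras.

\begin{Defi}
A Hodge structure on an algebra $A$ is a collection of decompositions $A^k_\C=\oplus_{p+q=k}A^{p,q}$ such that $\overline{A^{p,q}}=A^{q,p}$ and $A^{p,q}A^{p',q'}\subset A^{p+p',q+q'}$.
\end{Defi}

This notion depends only on $A_\R$. One may or may not require $p,q\geq0$; all our constructions preserve this requirement.

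The operator $D$ acting by $\ii(p-q)$ on $A^{p,q}$ is a derivation of degree $0$ of $A_\R$, which we call the {\it Hodge derivation}. A graded subspace is a sub-Hodge structure exactly when its real extension is stable under $D$. Conversely, any semisimple derivation of degree $0$ whose eigenvalues on $A^k_\C$ lie in $\ii(k+2\Z)$ is the Hodge derivation of a Hodge structure. Note that a real Hodge structure of odd weight is a direct sum of sub-Hodge structures of rank $2$.

\subsection{Exterior factors}

A derivation of degree $d$ is a linear map $\delta$ of degree $d$ satisfying
$$\delta(\alpha\beta)=\delta(\alpha)\beta+(-1)^{d\deg\alpha}\alpha\,\delta(\beta).$$
A derivation of a tensor factor extends to the whole algebra, by zero on the other factor. We say that $A$ has an exterior factor of degree $j$ if $j$ is odd and $A=\ext(x)\otimes A'$, with $x\in A^j$ and $A'$ a graded subalgebra. The next lemma is an algebraic form of a familiar criterion for splitting off odd spheres (cf.\ \cite{oprea}).

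\begin{lemm}\label{exterior}
Let $j>0$. Then $A$ has an exterior factor of degree $j$ if and only if it has a derivation $\delta$ of degree $-j$ with $\delta(A^j)\neq0$.
\end{lemm}
{\bf Proof.} Given an exterior factor, take $\delta=\partial/\partial x$. Conversely, let $\delta x=1$. If $j$ were even and $m$ were minimal with $x^m=0$, we would get $mx^{m-1}=0$. So $j$ is odd and $x^2=0$. As $x\delta$ is a derivation of degree $0$ with values in the square zero ideal $xA$, the map $\pi=1-x\delta$ is an algebra endomorphism. It kills $x$ and is the identity modulo $xA$, so it is a projector with kernel $xA$. Its image $A'$ thus satisfies $A=A'\oplus xA'$. Finally $\delta(x\alpha)=\pi(\alpha)=\alpha$ for $\alpha\in A'$, so multiplication by $x$ is injective on $A'$.
\cqfd

Derivations are the solutions of a linear system, so this condition is unchanged by extension of scalars from $\Q$ to $\R$. By induction on the rank, every algebra can be written
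\begin{equation}\label{split}
A=\ext V\otimes A_0,
\end{equation}
where $V$ is a graded vector space concentrated in odd degrees and $A_0$ has no exterior factor.

\begin{lemm}\label{parity}
Assume that the odd Betti numbers of $A_0$ are even. Then those of $A$ are even if and only if every $V^j$ has even rank.
\end{lemm}
{\bf Proof.} Let $J$ be the set of $j$ for which $\rk V^j$ is odd. Modulo $2$, the Poincar\'e polynomial of $A$ has the form $R(t^2)\prod_{j\in J}(1+t^j)$, with $R(0)=1$. If $J$ is empty it has no odd term. Otherwise the coefficient of $t^{\min J}$ is $1$.
\cqfd

\subsection{Detecting sub-Hodge structures}

Let $A\subset M$ be a graded subalgebra such that $M$ is a free $A$-module, and let $B=M/A^+M$. The case $M=A\otimes B$ is an example. By freeness $A^+M=A^+\otimes_AM$, so that the inclusion of $A^+$ induces an isomorphism
\begin{equation}\label{indec}
Q(A)\cong A^+M/A^+M^+.
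\end{equation}

\begin{lemm}\label{key}
Let $M$ be endowed with a Hodge structure.
\begin{enumerate}
\item If $A$ has no non zero derivation of degree $-j$, for any $j>0$ with $B^j\neq0$, then $A$ is a sub-Hodge structure of $M$.
\item If $A$ has no exterior factor of degree $j$, for any $j$ with $B^j\neq0$, then $A^+M$ is a sub-Hodge structure of $M$. Furthermore $A$ carries a Hodge structure for which (\ref{indec}) is an isomorphism of Hodge structures.
\end{enumerate}
\end{lemm}
{\bf Proof.} We may work over $\R$. Let $e_0=1,e_1,\ldots,e_N$ be a basis of $M$ over $A$ lifting a homogeneous basis of $B$, and let $D$ be the Hodge derivation of $M$. For $\alpha\in A$, write
\begin{equation}\label{components}
D\alpha=\delta_0(\alpha)+\sum_{l>0}e_l\,\delta_l(\alpha),\qquad \delta_l(\alpha)\in A.
\end{equation}
The Leibniz rule for $D$ says that each $\delta_l$ is a derivation of $A$ of degree $-\deg e_l$. This proves 1.

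Under the assumption of 2, Lemma \ref{exterior} gives $\delta_l(A^+)\subset A^+$ for all $l$. Hence $D$ preserves $A^+M$, and therefore also $A^+M^+$. By (\ref{components}), its action on the quotient corresponds under (\ref{indec}) to the action of $\delta_0$ on $Q(A)$. Let $D_A$ be the semisimple part of $\delta_0$, which is again a real derivation of degree $0$. Since $D$ is semisimple, $D_A$ and $\delta_0$ act in the same way on $Q(A)$. Thus $A_\C$ is generated by homogeneous eigenvectors of $D_A$, where a generator of degree $k$ has its eigenvalue in $\ii(k+2\Z)$. This property is preserved by products, so $D_A$ is a Hodge derivation.
\cqfd

\subsection{Polarizations}

Let $M$ be a cohomology algebra of dimension $2n$. A class $\omega\in M^2_\R$ satisfies the {\it Lefschetz property} if $\omega^{n-k}:M^k_\R\rightarrow M^{2n-k}_\R$ is bijective for all $k\leq n$. A class $\alpha$ of degree $k\leq n$ is then called primitive if $\omega^{n-k+1}\alpha=0$. We choose an isomorphism $\int:M^{2n}_\R\rightarrow\R$ with $\int\omega^n>0$.

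If $M$ has a Hodge structure, a {\it polarization} is a class $\omega\in M^{1,1}_\R$ which satisfies the Lefschetz property and the Riemann bilinear relations
\begin{equation}\label{HR}
(-1)^{k(k-1)/2}\,\ii^{p-q}\int\omega^{n-k}\alpha\overline\alpha>0
\end{equation}
for all non zero primitive $\alpha\in M^{p,q}$, $p+q=k$.

\begin{lemm}[Blanchard, Meier]\label{blanchard}
If some $\omega\in M^2_\R$ satisfies the Lefschetz property, then a derivation $\delta$ of $M$ of negative degree which vanishes on $M^1$ is zero. In particular $M$ has no non zero derivation of degree $\leq-2$.
\end{lemm}
{\bf Proof.} Let $-j$ be the degree of $\delta$. We first check that $\delta\omega=0$. This is clear for $j>2$, and follows from Lemma \ref{exterior} for $j=2$. For $j=1$ and $\alpha\in M^1$ we have
\begin{equation}\label{contraction}
0=\delta(\alpha\omega^n)=\delta(\alpha)\,\omega^n-n\,\alpha\,\omega^{n-1}\delta\omega.
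\end{equation}
As $\delta\alpha=0$, duality gives $\omega^{n-1}\delta\omega=0$, whence $\delta\omega=0$. If now $\alpha$ is primitive of degree $k$, then $\omega^{n-k+1}\delta\alpha=0$. Since $\deg\delta\alpha\leq k-1$, this forces $\delta\alpha=0$. We conclude by the Lefschetz decomposition.
\cqfd

One direction of the following lemma is standard, and the other comes from the proof of \cite{voisin}, Theorem 2.1.

\begin{lemm}\label{sum}
Let $A$, $B$ be cohomology algebras with Hodge structures, and let $a\in A^{1,1}_\R$, $b\in B^{1,1}_\R$. Then $\omega=a+b$ polarizes $A\otimes B$ if and only if $a$ polarizes $A$ and $b$ polarizes $B$.
\end{lemm}
{\bf Proof.} Let $\dim A=2s$, $\dim B=2t$ and $n=s+t$. Assume that $\omega$ is a polarization. Then $a^sb^t\neq0$. Let $\alpha\in A^k_\C$, $k\leq s$. As $b^{t+1}=0$, the relation $a^l\alpha=0$ implies $\omega^{l+t}\alpha=0$. For $l=s-k$ this gives the Lefschetz property for $a$. For $l=s-k+1$ it shows that classes primitive for $a$ are primitive for $\omega$. The relations (\ref{HR}) for $a$ now follow from
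$$\omega^{n-k}\alpha\overline\alpha=\binom{n-k}{t}\,a^{s-k}\alpha\overline\alpha\;b^t.$$
The same argument applies to $b$.

Conversely, let $\alpha$ and $\beta$ run through orthogonal bases of the primitive parts of $A_\C$ and $B_\C$, made of classes of pure type. Then $(A\otimes B)_\C$ is the direct sum of the spaces $\C[a,b]\alpha\beta$, and these are orthogonal for the form $\int x\overline y$. Up to a shift of bidegree, each of them is the cohomology of $\PP^d\times\PP^e$, with $d=s-\deg\alpha$ and $e=t-\deg\beta$, and $\omega$ acts on it as a K\"ahler class. The inequality (\ref{HR}) for its generator $\alpha\beta$ is the product of those for $\alpha$ and $\beta$. The result thus follows from the case of $\PP^d\times\PP^e$.
\cqfd

\begin{prop}\label{convex}
Let $M$ be a cohomology algebra with a Hodge structure. Then each connected component of the set of polarizations in $M^{1,1}_\R$ is convex.
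\end{prop}
{\bf Proof.} Fix bases of the $M^k_\R$, let $\Delta_k(\omega)$ be the determinant of $\omega^{n-k}:M^k_\R\rightarrow M^{2n-k}_\R$, and put
$$\Phi(\omega)=\prod_{k<n}|\Delta_k(\omega)|^{n-k}.$$
On the open set $\{\Phi\neq0\}\subset M^{1,1}_\R$, the primitive spaces vary continuously and the Hermitian forms in (\ref{HR}) are non degenerate. So a component $\Omega$ of the set of polarizations is a component of this open set. We are going to show that $\log\Phi$ is concave on every segment contained in $\Omega$.

Let $\omega\in\Omega$ and $\xi\in M^{1,1}_\R$, and let $L$, $\Xi$ be the corresponding multiplication operators. Let $H$ act by $k-n$ on $M^k$, and let $\Lambda$ be the operator of degree $-2$ with $[L,\Lambda]=H$. It depends smoothly on $\omega$. A prime will denote the derivative in the direction $\xi$. As $v$ runs through a homogeneous basis of the primitive part, the vectors $v_j=L^jv/j!$, $0\leq j\leq d:=n-\deg v$, form a basis of $M_\R$, and $\Lambda v_j=(d-j+1)v_{j-1}$.

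Let $c_v$ be the coefficient of $Lv$ in $\Xi v$, with $c_v=0$ if $d=0$. As $\Xi$ commutes with $L$, the diagonal entry of $\Lambda\Xi$ at $v_j$ is $(j+1)(d-j)c_v$. Similarly, if $\deg v_j=k<n$, the diagonal entry of $(L^{n-k})^{-1}(L^{n-k})'$ at $v_j$ is $(n-k)c_v$. Since
$$\sum_{j=0}^d(j+1)(d-j)=\binom{d+2}{3}=\sum_{0\leq 2j\leq d}(d-2j)^2,$$
we obtain
\begin{equation}\label{first}
(\log\Phi)'=\tr(\Lambda\Xi).
\end{equation}

Next let $w=e^Le^{-\Lambda}e^L$. One has $wv_j=(-1)^jv_{d-j}$ and $w^{-1}Lw=-\Lambda$. Let $C$ act by $\ii^{p-q}$ on $M^{p,q}$. By (\ref{HR}) and the orthogonality of the Lefschetz decomposition,
$$\langle\alpha,\beta\rangle=(-1)^{k(k-1)/2}\int C\alpha\cdot w\overline\beta$$
is a positive definite Hermitian form on $M^k_\C$. Since $\xi$ is real of type $(1,1)$, and the sign $(-1)^{k(k-1)/2}$ changes when $k$ increases by $2$, the adjoint of $\Xi$ is $\Xi^*=-w^{-1}\Xi w$.

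We have $[L,\Xi]=0$ and $[H,\Xi]=2\Xi$. Hence there is an $\mathfrak{sl}_2$-equivariant map from the adjoint representation to $\End M_\R$ sending $L$ to $\Xi$. It sends $\Lambda=-w^{-1}Lw$ to $\Xi^*$. Computing the image of $H=[L,\Lambda]$ in two ways, we get $[L,\Xi^*]=[\Xi,\Lambda]$. On the other hand, differentiating $[L,\Lambda]=H$ gives $[L,\Lambda']=-[\Xi,\Lambda]$. As $[L,\cdot\,]$ is injective on endomorphisms of degree $-2$, it follows that $\Lambda'=-\Xi^*$. By (\ref{first}),
$$(\log\Phi)''=-\tr(\Xi^*\Xi)\leq0.$$

Thus $\Phi\geq\min(\Phi(\omega_0),\Phi(\omega_1))$ on every segment $[\omega_0,\omega_1]\subset\Omega$. This inequality passes to limits, so the set of pairs $(\omega_0,\omega_1)$ with $[\omega_0,\omega_1]\subset\Omega$ is closed in $\Omega\times\Omega$. It is also open and non empty, hence equal to $\Omega\times\Omega$.
\cqfd

\section{Stability results}

\subsection{Products}

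Let $M=A\otimes B$ be a tensor product of cohomology algebras. We fix decompositions as in (\ref{split}),
$$A=\ext V\otimes A_0,\qquad B=\ext W\otimes B_0,$$
and we put $T=V\oplus W$. We first describe the Hodge structures on $M$ without any parity assumption.

\begin{theo}\label{conjugate}
Every Hodge structure on $M=\ext T\otimes A_0\otimes B_0$ is the image, under an automorphism of $M_\R$, of the Hodge structure induced by Hodge structures on the spaces $T^j$ and on the algebras $A_0$ and $B_0$.
\end{theo}
{\bf Proof.} We work over $\R$. Let $\mathfrak g$ be the Lie algebra of derivations of degree $0$ of $M$, and let $D\in\mathfrak g$ be the Hodge derivation. We have
$$Q(M)=T\oplus Q(A_0)\oplus Q(B_0).$$
The expansion (\ref{components}) makes sense for any element of $\mathfrak g$. Together with Lemma \ref{exterior}, it shows that $\mathfrak g$ preserves the ideals $A_0^+M$ and $B_0^+M$, hence their images $Q(A_0)$ and $Q(B_0)$ in $Q(M)$. Viewing $T$ as the quotient of $Q(M)$ by these two subspaces, we get a representation
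$$\rho:\mathfrak g\rightarrow\mathfrak{gl}(T)\oplus\mathfrak{gl}(Q(A_0))\oplus\mathfrak{gl}(Q(B_0)).$$
The elements of its kernel $\mathfrak n$ act nilpotently on $Q(M)$, hence on each $(M^+)^l/(M^+)^{l+1}$, hence on $M$. By Engel's theorem, the lower central series $\mathfrak n=\mathfrak n_1\supset\mathfrak n_2\supset\cdots$ ends with $0$.

The action of $D$ defines a Hodge structure on each $T^j$. Lemma \ref{key}, 2, provides Hodge structures on $A_0$ and $B_0$. By construction, the Hodge derivation $D_0$ of the resulting product Hodge structure on $M$ satisfies $\rho(D_0)=\rho(D)$, that is, $D\in D_0+\mathfrak n$.

We conclude by the usual conjugacy argument for semisimple elements. Let $\mathfrak z$ be the centralizer of $D_0$ in $\mathfrak n$, and suppose that $D=D_0+z+\nu$ with $z\in\mathfrak z$ and $\nu\in\mathfrak n_l$. As $[D_0,\cdot\,]$ is semisimple on $\mathfrak n_l$, we can write $\nu=z'+[D_0,\mu]$ with $z'\in\mathfrak z$ and $\mu\in\mathfrak n_l$. Then $e^\mu$ is an automorphism of $M$, and
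$$e^\mu De^{-\mu}\equiv D_0+z+z'\pmod{\mathfrak n_{l+1}}.$$
After finitely many steps, $D$ is conjugate to an element $D_0+z$ with $z\in\mathfrak z$. This element is semisimple, while $z$ is nilpotent and commutes with $D_0$. So $z=0$.
\cqfd

In the presence of a polarization, one can say more.

\begin{theo}\label{polarized}
Let $M$ be endowed with a Hodge structure polarized by $\omega$.
\begin{enumerate}
\item $V$ and $W$ are concentrated in degree $1$, and $A_0$, $B_0$ are sub-Hodge structures of $M$.
\item There is a sub-Hodge structure $U\subset M^1_\R$ such that $M_\R=\ext U\otimes A_{0,\R}\otimes B_{0,\R}$ and
$$\omega=u+a+b+c,$$
with $u\in\ext^2U$, $a\in A^2_{0,\R}$, $b\in B^2_{0,\R}$, $c\in A^1_{0,\R}\otimes B^1_{0,\R}$.
\item The classes $u$, $a$, $b$ polarize $\ext U$, $A_0$, $B_0$ respectively.
\end{enumerate}
If $A$, $B$ and $\omega$ are rational, so are $U$, $u$, $a$ and $b$.
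\end{theo}
{\bf Proof.} By Lemma \ref{blanchard}, $M$ has no non zero derivation of degree $\leq-2$, so $T=T^1$. A derivation of $A_0$ of negative degree vanishes on $A_0^1$ by Lemma \ref{exterior}. Its extension to $M$ then vanishes on $M^1$, and is zero by Lemma \ref{blanchard}. Thus $A_0$ is a sub-Hodge structure by Lemma \ref{key}, 1, and so is $B_0$. This proves 1.

Let $\dim M=2n$ and $M_0=(A_0\otimes B_0)_\R$. By (\ref{HR}), the form $\int\omega^{n-1}\alpha\beta$ on $M^1_\R$ is non degenerate on every sub-Hodge structure. The orthogonal $U$ of $M_0^1$ is therefore a sub-Hodge structure with $M^1_\R=U\oplus M_0^1$. The product map $\ext U\otimes M_0\rightarrow M_\R$ is surjective, as its image contains $M_0$ and $T$. Comparing ranks, we see that it is an isomorphism.

Choose a basis $(x_l)$ of $U$, and write
$$\omega=u+\sum_lx_lm_l+\omega_0,\qquad u\in\ext^2U,\quad m_l\in M_0^1,\quad\omega_0\in M_0^2.$$
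We apply the identity (\ref{contraction}), which holds for every derivation of degree $-1$, to $\delta=\partial/\partial x_l$ and $\alpha\in M_0^1$. It shows that $\delta\omega=\delta u+m_l$ lies in $U$. Hence $m_l=0$ and $\omega=u+\omega_0$. Decomposing $\omega_0=a+b+c$, we get 2. The rationality statement is clear from this construction.

By Lemma \ref{sum}, $u$ polarizes $\ext U$ and $\omega_0$ polarizes $M_0$. Let $D_A$ be the Hodge derivation of $A_0$. For $\theta\in\R$, the automorphism $g_\theta=e^{\theta D_A}\otimes1$ of $M_0$ preserves the Hodge structure, so $g_\theta(\omega_0)$ is a polarization of this same Hodge structure. Now $e^{\pi D_A}$ acts by $(-1)^k$ in degree $k$. Therefore
$$\omega_0=a+b+c\qquad\mbox{and}\qquad g_\pi(\omega_0)=a+b-c$$
lie in the same connected component of the set of polarizations of $M_0$. By Proposition \ref{convex}, their midpoint $a+b$ is a polarization. A second application of Lemma \ref{sum} proves 3.
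\cqfd

\noindent{\bf Proof of Theorem \ref{main}.} Clearly (iii) implies (ii) and (ii) implies (i). Assume (i). By Theorem \ref{conjugate}, we may suppose that the Hodge structure of $M$ comes from Hodge structures on $A_0$, $B_0$ and the $T^j$. In particular $\rk T^j$ is even. By Lemma \ref{parity}, $\rk V^j$ is even, and hence so is $\rk W^j$. As $T^j_\R$ is a direct sum of Hodge structures of rank $2$, some linear automorphism of $T^j_\R$ sends $V^j_\R$ and $W^j_\R$ to sub-Hodge structures. These automorphisms extend to an automorphism of $M_\R$, which gives (iii).

Assume now that the Hodge structure is polarized, and apply Theorem \ref{polarized}. We have $\dim A=\rk V+\dim A_0$, where $\dim A_0$ is even. So by Lemma \ref{parity}, (i) holds if and only if $\dim A$ is even. In that case $\rk V$ and $\rk W=\rk U-\rk V$ are even. Split $V$ and $W$ into planes $P$ defined over the ground field, and choose an isomorphism $T_\R\rightarrow U$ sending each of them to a sub-Hodge structure. Together with the identity of $A_0\otimes B_0$, it defines an automorphism of $M_\R$. The pull-back of the given Hodge structure by this automorphism is the tensor product of Hodge structures on $A_0$, $B_0$ and the algebras $\ext P$.

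If $(x,y)$ is a basis of $P$, one of the two classes $\pm xy$ polarizes $\ext P$. By Lemma \ref{sum}, the sum of $a$ and of these classes, for $P\subset V$, polarizes $A$. This sum is rational when $\omega$ is. The same holds for $B$.
\cqfd

\noindent{\bf Proof of Theorem \ref{rigid}.} Assume (a) and (b), and apply Theorem \ref{polarized} to any polarized Hodge structure on $M$. If $V=W=0$, there is nothing more to prove. Otherwise we may suppose $V\neq0$. Then $B^1=0$, so that $B=B_0$, $U\subset A^1_\R$ and $A_\R=\ext U\otimes A_{0,\R}$. Hence $A$ and $B$ are sub-Hodge structures, polarized by $u+a$ and $b$.

Conversely, suppose for instance that (a) fails. Exterior factors of $A$ have degree $1$, so there is a derivation $\delta$ of $A$ of degree $-1$ which is non zero on $A^1$. Choose $0\neq\beta\in B^1$. Then $\beta\delta$ is a derivation of $M$ of degree $0$ and square zero, so $g=1+\beta\delta$ is an automorphism of $M$. The space $A^1+g(A^1)$ has rank $\rk A^1+1$. Since Hodge structures of weight $1$ have even rank, $A^1$ and $g(A^1)$ cannot both be sub-Hodge structures. Given a polarized Hodge structure on $M$, either it or its pull-back by $g$ is therefore not a tensor product.
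\cqfd

\begin{rema}{\rm
The automorphism in Theorem \ref{main} cannot in general be taken rational, as one sees by writing a simple abelian surface as a product of two real $2$-tori. When $M$ is polarized and $\dim A$ is odd, Theorem \ref{polarized} shows that each of $A$ and $B$ is the tensor product of $H^*(S^1)$ with an algebra carrying a polarized Hodge structure.}
\end{rema}

\begin{coro}\label{kodaira}
Let $X$, $Y$ be compact connected oriented manifolds, with $\dim X$ even. If $X\times Y$ has the rational cohomology algebra of a compact K\"ahler (resp.\ projective) manifold, then $H^*(X,\Q)$ carries a Hodge structure with a real (resp.\ rational) polarization.
\end{coro}

The absence of rational polarizations is the obstruction used in \cite{voisin04} to solve the Kodaira problem. The corollary says that it survives the product with any $Y$.

\subsection{Fibrations and projective bundles}

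For a bundle $Z\rightarrow X$ as in Theorem \ref{introfib}, the Leray--Hirsch theorem says that $M=H^*(Z,\Q)$ is free over $A=H^*(X,\Q)$, and that $M/A^+M$ is the cohomology of the fibre. The two statements below thus contain Theorem \ref{introfib}.

\begin{theo}\label{fibration}
Let $M$ be an algebra with a Hodge structure, which is free over a graded subalgebra $A$. Then $A$ carries a Hodge structure if and only if its odd Betti numbers are even. If $A$ has no exterior factor, both $A$ and $M/A^+M$ carry Hodge structures.
\end{theo}
{\bf Proof.} The last assertion is Lemma \ref{key}, 2. In general, write $A=\ext V\otimes A_0$ as in (\ref{split}). Then $M$ is free over $A_0$, so $A_0$ carries a Hodge structure. If the odd Betti numbers of $A$ are even, each $V^j$ has even rank by Lemma \ref{parity}, and admits a Hodge structure of weight $j$. This gives a Hodge structure on $A$. The converse is clear.
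\cqfd

\begin{coro}\label{bundle}
Let $E$ be a complex vector bundle of rank $r\geq2$ with $c_1(E)=0$ on a compact connected oriented manifold $X$. Assume that $A=H^*(X,\Q)$ has no non zero derivation of degree $-2j$ for $0<j<r$. This holds if some class satisfies the Lefschetz property, or if $A$ is generated in degree $\leq2$. Then restriction gives a bijection between Hodge structures on $H^*(\PP(E),\Q)$ and Hodge structures on $A$ for which each $c_j(E)$ is of type $(j,j)$.
\end{coro}
{\bf Proof.} The two sufficient conditions follow from Lemmas \ref{blanchard} and \ref{exterior} respectively. We have
$$M:=H^*(\PP(E),\Q)=A[h]/(f),\qquad f=h^r+c_2h^{r-2}+\cdots+c_r,$$
where $c_j=c_j(E)$. Let $D$ be a Hodge derivation of $M$. It preserves $A_\R$ by Lemma \ref{key}, 1. It acts by zero on the real line $M^2_\R/A^2_\R$, so $\alpha=Dh$ lies in $A_\R^2$. Applying $D$ to the relation $f=0$, we get
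$$\alpha f'(h)+\sum_{j\geq2}D(c_j)h^{r-j}=0.$$
The coefficient of $h^{r-1}$ gives $\alpha=0$, and then $D(c_j)=0$ for all $j$. In particular $D$ is determined by its restriction to $A_\R$. Conversely, if each $c_j$ is of type $(j,j)$, we extend the Hodge structure of $A$ by giving $h$ the type $(1,1)$.
\cqfd

\section{Limits of stability}

\subsection{Three fibrations}

In contrast with the case of products, polarizations need not pass to the base of a fibration: the twistor fibration $\C\PP^3\rightarrow S^4$ is a projective bundle. The next example shows that the assumption on $X$ in Corollary \ref{bundle} cannot be dropped, even in the polarized case.

\begin{ex}{\rm
Let $X=S^1\times S^1\times S^3\times S^3$, and let $x,y,u,v$ be the corresponding generators of its cohomology. The spheres $S^4$ and $S^6$ carry bundles of ranks $2$ and $3$ whose top Chern classes are respectively a generator and twice a generator. Pulling them back, we get a bundle of rank $5$ on $S^1\times S^3\times S^3$ with total Chern class $1+xv+2uv$. As this manifold has dimension $7$, we can split off a trivial bundle of rank $2$. We thus obtain a bundle $E$ of rank $3$ on $X$, for which $f=h^3+u'v$ with $u'=hx+2u$. Hence
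$$H^*(\PP(E),\Q)=\ext(x,y)\otimes N,\qquad N=\ext(u',v)[h]/(h^3+u'v).$$
The algebra $N$ has as a basis the $h^j$, $j\leq5$, and the $h^ju'$, $h^jv$, $j\leq2$. So $h$ satisfies the Lefschetz property on $N$, with primitive part $N^0\oplus N^3$. A Hodge structure of type $(2,1)+(1,2)$ on the plane $N^3$ extends to $N$, and either it or its conjugate is polarized by $h$. Thus $H^*(\PP(E),\Q)$ carries a polarized Hodge structure. However $c_2(E)=xv$ is not a Hodge class for any Hodge structure on $H^*(X,\Q)$, because its annihilator in $H^1(X,\Q)$ has rank $1$.}
\end{ex}

When the base has exterior factors, the statement of Theorem \ref{fibration} about the fibre may fail for reasons other than parity.

\begin{ex}{\rm
Let $Y$ be a product of five elliptic curves, and let $(x_j,y_j)$ be an integral basis of the $H^1$ of the $j$-th curve. Choose holomorphic line bundles $L_1$, $L_2$ with classes $x_1y_1+x_2y_2$ and $x_3y_3+x_4y_4$, and let $E=L_1\oplus L_1^{-1}\oplus L_2\oplus L_2^{-1}$. The classes $x_3-x_1$ and $y_5$ define a homomorphism $Y\rightarrow S^1\times S^1$, whose kernel is a real torus $Y'$ of dimension $8$. The projective manifold $\PP(E)$ is then a bundle over $S^1\times S^1$ satisfying the Leray--Hirsch condition. Its fibre $F=\PP(E_{|Y'})$ has even odd Betti numbers. But
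$$c_2(E_{|Y'})=-2x_1(y_1x_2y_2+y_3x_4y_4),$$
and the annihilator of this class in $H^1(Y',\Q)$ is $\Q x_1$. By Corollary \ref{bundle}, $H^*(F,\Q)$ carries no Hodge structure.}
\end{ex}

\subsection{Non-K\"ahler factors of projective cohomology algebras}

We now show that for $4$-manifolds with $b_1=0$, the conclusion of Corollary \ref{kodaira} is all that can be said. Let $(b_+,b_-)$ denote the signature of the intersection form.

\begin{theo}\label{four}
For a compact connected oriented $4$-manifold $X$ with $b_1(X)=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H^*(X,\Q)$ carries a polarized Hodge structure.
\item[(ii)] At least one of $b_+(X)$, $b_-(X)$ is odd.
\item[(iii)] $X\times S^2\times S^1\times S^1$ has the rational cohomology algebra of a smooth projective fourfold.
\item[(iv)] For some compact connected oriented manifold $Y$, the product $X\times Y$ has the rational cohomology algebra of a compact K\"ahler manifold.
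\end{enumerate}
On the other hand, if $b_-(X)$ is even and $b_+(X)>2b_-(X)+1$, then $X$ does not have the real cohomology algebra of a compact K\"ahler manifold.
\end{theo}

The main point is that (ii) implies (iii). As in Schreieder's work on Hodge numbers \cite{schreieder}, we start from a group acting on a product of hyperelliptic curves with few invariant classes.

Let $m$ be a positive odd integer, $N=2m$ and $\zeta=e^{2\pi\ii/N}$. Let $C$ be the smooth projective curve of genus $m-1$ with affine equation $y^2=x^N-1$. It carries two commuting automorphisms $\psi$, $\iota$ and an antiholomorphic involution $\rho$, given by
$$\psi(x,y)=(\zeta x,y),\qquad\iota(x,y)=(x,-y),\qquad\rho(x,y)=(1/\overline x,\ \ii\overline y/\overline x^{\,m}).$$
One checks that $\rho\psi=\psi\iota\rho$ and $\rho\iota=\iota\rho$. Let $G$ be the group of automorphisms of $C\times C$ generated by $\gamma=\psi\times\psi\iota$ and by the exchange $\sigma$ of the two factors. Their commutator is the central involution $\iota\times\iota$, and $G$ has order $4N$.

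We write $\langle t\rangle$ for the rational quadratic form $tx^2$.

\begin{lemm}\label{invariants}
The algebra $H^*(C\times C,\Q)^G$ vanishes in odd degrees, and its intersection form in degree $2$ is $\langle N\rangle\oplus\langle2N\rangle^{m-1}$.
\end{lemm}
{\bf Proof.} The forms $x^{j-1}dx/y$, $0<j<m$, and their conjugates give a basis $\alpha_j$ of $H^1(C,\C)$, indexed by $j\in\Z/N$, $j\neq0,m$, with $\psi^*\alpha_j=\zeta^j\alpha_j$. The involution $\iota$ acts by $-1=\zeta^m$. So $\gamma$ has no invariants in degree $1$, nor by duality in degree $3$. Its invariants in $H^1\otimes H^1$ have as a basis the $2m-2$ classes $\alpha_j\otimes\alpha_{m-j}$. As $m$ is odd, we never have $j=m-j$ in $\Z/N$, so $\sigma$ exchanges these classes in pairs, up to sign. The other K\"unneth components of $H^2$ contribute the single $G$-invariant class
$$f=[C\times pt]+[pt\times C],\qquad f^2=2.$$
Thus $H^2(C\times C,\Q)^G$ has rank $m$.

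For $l\in\Z/N$, let $\Gamma_l$ be the graph of $\rho\psi^l$, oriented by the first projection, and let $e_l$ be the component of its class in $H^1\otimes H^1$. The relation $\rho\psi=\psi\iota\rho$ shows that $\gamma$ preserves $\Gamma_l$ with its orientation, so $\gamma$ fixes $e_l$. The map $\sigma$ sends $\Gamma_l$ to the graph of $(\rho\psi^l)^{-1}=\iota^l\rho\psi^{-l}$, with the opposite orientation. Hence
\begin{equation}\label{swap}
\sigma(e_l)=(-1)^{l+1}e_{-l}.
\end{equation}
By the Lefschetz formula, the components in $H^1\otimes H^1$ of the graphs of $\psi^l$ and $\psi^{l'}$ have intersection number $-\tr(\psi^{l-l'}|H^1)$. Applying the orientation reversing diffeomorphism $1\times\rho$, we find
\begin{equation}\label{gram}
e_l\cdot e_{l'}=\tr(\psi^{l-l'}|H^1)=N\delta_{l,l'}-1-(-1)^{l-l'}.
\end{equation}

For odd $l$, put $\varepsilon_l=e_l+f$. By (\ref{gram}), the $\varepsilon_l$ have square $N$, are pairwise orthogonal, and are orthogonal to the $e_{l'}$ with $l'$ even. Consider the $m$ rational classes
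$$\varepsilon_m,\qquad\varepsilon_l+\varepsilon_{-l}\quad(0<l<m,\ l\mbox{ odd}),\qquad e_l-e_{-l}\quad(0<l<m,\ l\mbox{ even}).$$
They are $G$-invariant by (\ref{swap}), and pairwise orthogonal by (\ref{gram}). The first has square $N$ and the others have square $2N$.
\cqfd

\noindent{\bf Proof of Theorem \ref{four}.} Clearly (iii) implies (iv), which implies (i) by Corollary \ref{kodaira}. Assume (i), and orient $X$ so that the polarization has positive square. By (\ref{HR}), the intersection form has exactly one positive direction on the $(1,1)$-part, and the orthogonal of this part is an orthogonal sum of definite planes. So $b_+$ is odd, which gives (ii).

Assume (ii), and orient $X$ so that $m=b_+(X)$ is odd. Let $b=b_-(X)$. The intersection form of $X$ is rationally equivalent to $\langle1\rangle^m\oplus\langle-1\rangle^b$. Indeed, after adding $\langle1\rangle\oplus\langle-1\rangle$ it is unimodular, odd and indefinite, hence diagonal (\cite{serre}, Chapter V), and we apply Witt cancellation.

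Let $S$ be the blow-up of $C\times C$ along $b$ free orbits of $G$. Each orbit adds one invariant class, of square $-4N$. By Lemma \ref{invariants}, the intersection form on $H^2(S,\Q)^G$, divided by $N$, is
$$\langle1\rangle\oplus\langle2\rangle^{m-1}\oplus\langle-4\rangle^b\cong\langle1\rangle^m\oplus\langle-1\rangle^b.$$
Here we used that $m-1$ is even and that $2x^2+2y^2=(x+y)^2+(x-y)^2$. A cohomology algebra of dimension $4$ without odd part is determined by its intersection form up to a scalar. Hence
\begin{equation}\label{iso}
H^*(S,\Q)^G\cong H^*(X,\Q).
\end{equation}

It remains to make the action free. Let $E=\C/\Z[\ii]$, and let $\widetilde G$ be the group of automorphisms of $S\times E\times E$ generated by
$$\widetilde\gamma(p,z,z')=\Bigl(\gamma p,\ z+\frac12,\ z'+\frac1N\Bigr),\qquad
\widetilde\sigma(p,z,z')=\Bigl(\sigma p,\ \ii z,\ z'+\frac{\ii}{4}\Bigr).$$
They have orders $N$ and $4$. Their commutator is
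$$\kappa(p,z,z')=\Bigl((\iota\times\iota)p,\ z+\frac{1+\ii}{2},\ z'\Bigr),$$
which has order $2$ and commutes with both. So every element of $\widetilde G$ can be written $\widetilde\gamma^j\widetilde\sigma^k\kappa^l$, with $0\leq j<N$, $0\leq k<4$ and $0\leq l<2$. If $(j,k)\neq(0,0)$, this element acts on the last factor by a non zero translation, while $\kappa$ acts by a non zero translation on the middle factor. Thus $\widetilde G$ is finite and acts freely, and
$$Z=(S\times E\times E)/\widetilde G$$
is a smooth projective fourfold.

The algebra $H^*(Z,\Q)$ is the $\widetilde G$-invariant part of $H^*(S)\otimes H^*(E)\otimes H^*(E)$. The element $\widetilde\sigma^2$ acts trivially on $S$, by $-1$ on the middle factor, and by a translation on the last one. Its invariants are therefore
$$H^*(S)\otimes\bigl(H^0(E)\oplus H^2(E)\bigr)\otimes H^*(E).$$
The group $\widetilde G$ acts trivially on the last two factors of this product, and through $G$ on the first. We conclude that
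$$H^*(Z,\Q)\cong H^*(S,\Q)^G\otimes H^*(S^2,\Q)\otimes H^*(S^1\times S^1,\Q),$$
which together with (\ref{iso}) proves (iii).

For the last assertion, suppose that a compact K\"ahler surface has the real cohomology algebra of $X$. Its $b_+$ is odd, while $b_-(X)$ is even, so it has the same $b_+$ and $b_-$ as $X$. Its Chern numbers are then $c_2=2+b_++b_-$ and $c_1^2=4+5b_+-b_-$. Our assumption gives $c_1^2>9$, so the surface is of general type. It also gives
$$c_1^2-3c_2=2(b_+-2b_--1)>0,$$
contradicting the Bogomolov--Miyaoka--Yau inequality (see \cite{bhpv}, Chapters VI and VII).
\cqfd

Taking $(b_+,b_-)=(3,0)$ completes the proof of Theorem \ref{introfour}.

\begin{rema}{\rm
Theorem \ref{four} concerns cohomology algebras only. We do not claim that $Z$ is homotopy equivalent to a product. We do not know whether a simply connected compact K\"ahler manifold can have the homotopy type of a product of compact manifolds, one of which does not have a K\"ahler cohomology algebra.}
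\end{rema}

\end{document}
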